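# A short proof of Carlsson's motivic Atiyah–Segal theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlsson proved that, for a totally torsion free pro-$p$ group $G$, the derived completion of $G$-equivariant algebraic $K$-theory is the $p$-adic $K$-theory of a Borel construction built from tori. We give a short proof. Two polynomial identities replace the original analysis of representation rings of wreath products. Both uses of total torsion freeness are derived from one explicit isomorphism of vector bundles. The completion statement is obtained for every profinite group.

## 1. The theorem

Fix a separably closed field $k$, a prime $p\neq\operatorname{char}k$, and a profinite group $G$. Representations are finite dimensional over $k$ and factor through finite quotients. A *$G$-scheme* is a Noetherian $k$-scheme on which $G$ acts through a finite quotient.

As in [C10], $K$ denotes the $K$-theory of coherent sheaves, and
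$$K^G(X)=\operatorname{colim}_N K^{G/N}(X),$$
where $N$ runs over the open normal subgroups acting trivially on $X$. The $K$-theory of a pro-scheme is the colimit of the $K$-theories of its terms. Limits, colimits and tensor products of spectra are derived.

**Completion.** Let $A=K^G(\operatorname{Spec}k)$. This is a connective commutative ring spectrum, $\pi_0A$ is the representation ring $R(G)$, and each $K^G(X)$ is a connective $A$-module. Let $I\subset R(G)$ be the augmentation ideal, let $J=I+(p)$, and let $\epsilon:A\to\mathbb F_p$ be dimension modulo $p$. The *derived completion* [C08] of an $A$-module $M$ is
$$M^\wedge_\epsilon=\operatorname{Tot}\big(\mathbb F_p^{\otimes_A(\bullet+1)}\otimes_AM\big).$$

**Towers.** A *tower* for a profinite group $H$ is a sequence $V=(V_r)_{r\ge0}$ of representations of $H$ on $k^n$ by monomial matrices, such that:

- the matrices of $V_0$ are permutation matrices;
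- the matrices of $V_r$ are the entrywise $p$-th powers of those of $V_{r+1}$.

After identifying $\lim_r\mu_{p^r}(k)$ with $\mathbb Z_p$, a tower is the same as a continuous homomorphism $H\to\Sigma_n\ltimes\mathbb Z_p^n$. These are the "monomial $\mathfrak G$-representations" of [C10, §5].

Splitting $\{1,\dots,n\}$ into orbits writes any tower as a direct sum of towers
$$V_r=\operatorname{Ind}_L^H\chi_r,\qquad \chi_0=1,\quad \chi_{r+1}^p=\chi_r, \tag{1}$$
where $L\subset H$ is open and the $\chi_r:L\to k^\times$ are characters. Conversely, every such sequence of characters induces a tower.

Regard $V_r$ as an affine space, and let $T_r(V)\subset V_r$ be the torus on which no coordinate vanishes. The coordinatewise $p$-th power $V_{r+1}\to V_r$ is flat and equivariant, and it restricts to $T_{r+1}(V)\to T_r(V)$.

**The pro-scheme $\mathcal EG$.** Carlsson's $\mathcal EG$ is the product, over all towers $V$ for $G$, of countably infinitely many copies of the pro-scheme $(T_r(V))_r$. Its terms, which we call *stages*, are finite products of tori $T_r(V)$. Its transition maps are composites of projections and power maps. If $X$ and $Y$ are stages, then $X\times Y\to X$ is a transition map, since every tower occurs infinitely often.

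The group $G$ is *totally torsion free* if every closed subgroup has torsion free (topological) abelianization.

**Theorem.** *Let $W$ be a $G$-scheme.*

**(a)** *For every profinite group $G$, the projection induces an equivalence*
$$K^G(W)^\wedge_\epsilon\xrightarrow{\ \sim\ }K^G(\mathcal EG\times W)^\wedge_\epsilon .$$

**(b)** *If $G$ is a totally torsion free pro-$p$ group, then the natural maps*
$$K(\mathcal EG\times_GW)\to K^G(\mathcal EG\times W),\qquad K^G(\mathcal EG\times W)^\wedge_p\to K^G(\mathcal EG\times W)^\wedge_\epsilon$$
*are equivalences. Consequently*
$$K^G(W)^\wedge_\epsilon\simeq K^G(\mathcal EG\times W)^\wedge_p\simeq K(\mathcal EG\times_GW)^\wedge_p .$$

Here $\mathcal EG\times_GW$ has terms $(X\times W)/G$. We will see that, for a cofinal set of stages $X$, these are quotients by free actions of finite groups and have flat transition maps. Its $K$-theory is computed on those stages. The quotients are schemes if $W$ is affine or quasi-projective, and algebraic spaces in general.

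### Previous work

For totally torsion free pro-$p$ groups, this is the main result of Carlsson [C10, Theorem 9.1 and its corollary]. The proof occupies §§4–9 of that paper. Carlsson reworked it in [C13], with a model of $\mathcal EG$ that is an affine scheme. That version again rests on a technical section on representation rings of extensions of $\mathbb Z_p^n$ by permutation groups, followed by two sections that apply it.

Carlsson and Joshua [CJ22] gave a direct construction of free monomial actions for totally torsion free groups, which is one ingredient of (b). Their completion theorem [CJ23] concerns linear algebraic groups and a different Borel construction. Their paper [CJ13] proves the rigidity theorem needed for applications to fields. Its revised version announces a sequel containing a profinite completion theorem under certain restrictions; I have not seen that sequel. The proofs known to me are those of [C10] and [C13].

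### What is new

The contribution is a simpler proof, which uses no result of the papers just discussed.

1. **Lemmas 1 and 2 replace §6 and most of §8 of [C10].** The difficulty is that the transition maps involve representations of a subgroup of $G$, whereas the completion is taken over $R(G)$. The original resolves this using invariants of tensor powers, irreducible representations of wreath products, Sylow subgroups of symmetric groups, and base change of modules over ind-ring spectra. Here the identities (2) and (3) suffice.
2. **Lemma 4 replaces two separate arguments in §5 of [C10].** One is an induction over normal subgroups that produces free actions. The other is a localization computation showing that $I$ acts trivially. Both conclusions follow from the fact that every representation becomes a trivial equivariant bundle on some stage.
3. **Part (a) holds for all profinite groups.** The argument in [C10] is given for pro-$p$ groups.

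I retain two ideas from [C10]. The first is to stratify affine space by vanishing coordinates and compute the transition maps by dévissage. The second is to combine monomiality of $p$-groups with induction on dimension. Identity (2) is the relation familiar from the projective bundle theorem for $K_0$. Lemma 5 is a standard Postnikov argument in the style of [Bo] and [C08].

## 2. Standard facts

We use the following facts for finite groups. The first four pass to profinite groups by taking colimits. The functors to which we apply them commute with tensoring by representations of $G$. By the multiplicativity of $K$-theory [Ba], the resulting maps and homotopies are therefore $A$-linear.

- **Localization** ([Q, §5], [T, Theorem 2.7]). A $G$-stable closed subscheme $Z\subset X$ gives a fibre sequence $K^G(Z)\to K^G(X)\to K^G(X\setminus Z)$, natural for flat pullback. In particular, pushforward along a nilpotent closed immersion is an equivalence (*dévissage*).
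- **Homotopy invariance** ([T, Theorem 4.1]). For a representation $E$, pullback $K^G(X)\to K^G(E\times X)$ is an equivalence. The nonseparated case follows from the separated one by localization and Noetherian induction, since $X$ has a dense separated $G$-stable open subscheme.
- **Additivity** ([Q, §3]). If an exact functor has a finite filtration with exact graded pieces, it induces the sum of the maps induced by those pieces.
- **Induction.** For an open subgroup $H$ and an $H$-scheme $X$, restriction is an equivalence $K^G(G\times_HX)\simeq K^H(X)$.
- **Galois descent.** If a finite group $\Gamma$ acts freely on the geometric points of $X$, then $X\to X/\Gamma$ is an étale $\Gamma$-torsor, and pullback is an equivalence $K(X/\Gamma)\simeq K^\Gamma(X)$.

The last two come from equivalences of categories of coherent sheaves.

## 3. Two identities

Let $H\subset G$ be an open subgroup. Write $JR(H)$ for the ideal of $R(H)$ generated by the restriction of $J\subset R(G)$.

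**Lemma 1.** *If $V$ is a tower for $H$, then $[V_r]\equiv[V_0]\pmod{JR(H)}$ for all $r$.*

*Proof.* We may assume that $V$ has the form (1). Induction $R(L)\to R(H)$ is $R(G)$-linear, so it suffices to show that $\chi_r-1\in JR(L)$.

Let $d=[G:L]$ and choose $m$ with $p^m\ge d$. Put $\lambda=\chi_{r+m}$ and $E=\operatorname{Ind}_L^G\lambda$. On $L$ we have $E=\lambda\oplus E'$ with $\dim E'=d-1$. Hence $\Lambda^iE=\Lambda^iE'\oplus(\lambda\otimes\Lambda^{i-1}E')$, and the following sum telescopes:
$$\sum_{i=0}^d(-1)^i[\Lambda^iE]\,\lambda^{d-i}=0\quad\text{in }R(L). \tag{2}$$
Each $\Lambda^iE$ is a representation of $G$, so its class is congruent modulo $J$ to its dimension $\binom di$. Thus (2) gives $(\lambda-1)^d\in JR(L)$. Since $p\in J$,
$$\chi_r-1=\lambda^{p^m}-1\equiv(\lambda-1)^{p^m}\equiv0\pmod{JR(L)}.\qquad\square$$

**Lemma 2.** *Let $H$ act continuously on a set $S$ with $s\ge1$ elements. Let $P$ be the permutation representation on $\Omega=\{0,\dots,p-1\}^S$. Then $[P]^s\in pR(H)$.*

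*Proof.* We may assume that $H$ is finite. A subgroup with $j$ orbits on $S$ has $p^j$ fixed points on $\Omega$, and $1\le j\le s$. By Burnside's theorem [tD, §1.2], an element of the Burnside ring is determined by its numbers of fixed points under all subgroups. So in that ring
$$\prod_{j=1}^s\big([\Omega]-p^j\big)=0. \tag{3}$$
Map this identity to $R(H)$ and reduce modulo $p$. $\square$

## 4. Proof of (a)

For an $A$-module $M$, put $hM=\pi_*(\mathbb F_p\otimes_AM)$. The functor $h$ commutes with filtered colimits and takes fibre sequences to long exact sequences. Its values are killed by $J$.

**Proposition 3.** *For every tower $V$ for $G$, the map*
$$hK^G(W)\to\operatorname{colim}_r hK^G(T_r(V)\times W)$$
*is an isomorphism.*

*Proof.* **Step 1: reduction to one stratum.** For a $G$-stable locally closed subscheme $Y\subset V_0$, let $Y_r\subset V_r$ be its scheme-theoretic preimage, and set
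$$F(Y)=\operatorname{colim}_r hK^G(Y_r\times W).$$
For $Z\subset Y$ closed and $G$-stable, localization gives a long exact sequence relating $F(Z)$, $F(Y)$ and $F(Y\setminus Z)$. Homotopy invariance gives $F(V_0)=hK^G(W)$. So we must show that $F(V_0\setminus T_0(V))=0$.

For $S\subset\{1,\dots,n\}$, let $O_S\subset V_0$ be the locus where exactly the coordinates in $S$ vanish. Filter $V_0\setminus T_0(V)$ by the number of vanishing coordinates. The successive differences are disjoint unions of schemes
$$Y=G\times_HO_S,$$
where $S\ne\emptyset$ and $H$ is the stabilizer of $S$. It suffices to show that $F(Y)=0$ for each of these.

**Step 2: the transition maps.** Let $x_1,\dots,x_n$ be the coordinates on $V_r$, and put
$$B_r=k[x_i:i\in S]/(x_i^{p^r}:i\in S),\qquad Q_r=k[x_i:i\in S]/(x_i^{p}:i\in S).$$
The group $H$ acts on both algebras through its action on $V_r$. Let $U_r$ be the product of $W$ with the torus in the coordinates of $V_r$ outside $S$. Then
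$$Y_r\times W=G\times_H(\operatorname{Spec}B_r\times U_r).$$
Let $\iota:U_r\to\operatorname{Spec}B_r\times U_r$ be the nilpotent immersion given by $x_i=0$ for $i\in S$. By induction and dévissage, $\iota_*$ identifies $hK^G(Y_r\times W)$ with
$$M_r:=hK^H(U_r).$$
This is an $R(H)$-module killed by $JR(H)$.

Write $f:\operatorname{Spec}B_{r+1}\times U_{r+1}\to\operatorname{Spec}B_r\times U_r$ and $u:U_{r+1}\to U_r$ for the transition maps. Since $B_{r+1}\otimes_{B_r}k=Q_{r+1}$, for an equivariant coherent sheaf $\mathcal F$ on $U_r$ we have
$$f^*\iota_*\mathcal F=Q_{r+1}\otimes_ku^*\mathcal F .$$
Filter $Q_{r+1}$ by the powers of the ideal $(x_i:i\in S)$. The graded pieces are killed by that ideal, and their direct sum is isomorphic to $Q_{r+1}$ as a representation of $H$. By additivity, the transition map $M_r\to M_{r+1}$ is therefore $[Q_{r+1}]\cdot u^*$.

**Step 3: vanishing.** With the basis of monomials $x^a$, $a\in\{0,\dots,p-1\}^S$, the sequence $(Q_r)_{r\geq 0}$ is itself a tower for $H$. Indeed, suppose that an element of $H$ sends $x_i$ to $c_{i,r}x_{\sigma(i)}$ at level $r$. It then sends $x^a$ to $\big(\prod_ic_{i,r}^{a_i}\big)x^{\sigma a}$, and we have $c_{i,0}=1$ and $c_{i,r+1}^p=c_{i,r}$.

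By Lemma 1, every transition map $M_r\to M_{r+1}$ is thus equal to $[Q_0]\cdot u^*$. The maps $u^*$ are $R(H)$-linear, and $[Q_0]^{|S|}\in pR(H)$ by Lemma 2. So any $|S|$ consecutive transition maps compose to zero, and $F(Y)=0$. $\square$

To deduce (a), note that $T_r(V)\times T_r(V')=T_r(V\oplus V')$. Hence $K^G(\mathcal EG\times W)$ is a filtered colimit, under $K^G(W)$, of spectra of the form $\operatorname{colim}_rK^G(T_r(V)\times W)$. By Proposition 3, the map
$$\mathbb F_p\otimes_AK^G(W)\to\mathbb F_p\otimes_AK^G(\mathcal EG\times W)$$
is an equivalence. The cosimplicial objects defining the two completions are then levelwise equivalent, and (a) follows. $\square$

## 5. Proof of (b)

Now let $G$ be a totally torsion free pro-$p$ group. Say that a representation $E$ is *trivial on $X$* if the equivariant vector bundle $X\times E$ is isomorphic to $X\times k^{\dim E}$, where $G$ acts trivially on $k^{\dim E}$.

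**Lemma 4.** *For every open normal subgroup $N$ there is a stage $X_N$ such that $N$ acts on the torus $X_N$ by translations, and every representation of $G/N$ is trivial on $X_N$.*

*Proof.* Let $|G/N|=p^r$, and let $E$ be an irreducible representation of $G/N$. Every irreducible representation of a finite $p$-group over $k$ is induced from a one-dimensional one [Se, §§8.5, 15.5]. So $E=\operatorname{Ind}_L^G\chi$, with $N\subset L$ and $\chi^{p^r}=1$.

Since $L^{ab}$ is torsion free, its character group is divisible, by Pontryagin duality. Taking powers and successive $p$-th roots of $\chi$ gives a tower $V$ of the form (1) with
$$V_r=E,\qquad V_0=k[G/L].$$
Let $X_N$ be the product of the tori $T_r(V)$, one for each irreducible $E$. The group $N$ acts trivially on each of these, so in particular by translations.

Coordinatewise multiplication
$$T_r(V)\times V_0\to T_r(V)\times V_r,\qquad (t,v)\mapsto(t,tv),$$
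is an isomorphism of vector bundles. It is equivariant: an element of $G$ permutes the coordinates of $t$, $v$ and $tv$ in the same way, and rescales those of $t$ and $tv$ by the same factors.

Thus $E$ and $k[G/L]$ become isomorphic on $X_N$. But $k[G/L]$ is the direct sum of a trivial line and irreducible representations of $G/N$ of dimension less than $\dim E$. By induction on dimension, every irreducible representation of $G/N$ is trivial on $X_N$. The general case follows by semisimplicity. $\square$

### The first map in (b)

By definition, $K^G(\mathcal EG\times W)$ is the filtered colimit of $K^{G/N}(X\times W)$ over pairs $(X,N)$. Here $X$ is a stage, and $N$ is an open normal subgroup acting trivially on $X$ and $W$. Call the pair *free* if $G/N$ acts freely on the geometric points of $X$.

Free pairs are cofinal. Given $(X,N)$, take the stage $X_N$ constructed in Lemma 4, on which $N$ acts trivially. Suppose that $g\in G$ fixes a geometric point of $X\times X_N$. Then $g$ acts trivially on the fibre, at that point, of any trivial equivariant bundle. It therefore acts trivially on $k[G/N]$, so $g\in N$. Hence $(X\times X_N,N)$ is a free pair.

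For a free pair, $X\times W\to(X\times W)/G$ is an étale $G/N$-torsor. So the transition maps between these quotients are flat, and Galois descent gives
$$K\big((X\times W)/G\big)\simeq K^{G/N}(X\times W),$$
compatibly with pullback. Taking the colimit over free pairs gives $K(\mathcal EG\times_GW)\simeq K^G(\mathcal EG\times W)$.

### The second map in (b)

Let $E$ be a representation of some $G/N$. Any class in $\pi_*K^G(\mathcal EG\times W)$ comes from $X\times W$ for some stage $X$, and hence from $X\times X_N\times W$. There $[E]$ acts as multiplication by $\dim E$, by Lemma 4. Thus
$$I\cdot\pi_*K^G(\mathcal EG\times W)=0. \tag{4}$$
The following lemma therefore completes the proof of the theorem.

**Lemma 5.** *If $M$ is a connective $A$-module with $I\cdot\pi_*M=0$, then $M\to M^\wedge_\epsilon$ is a $p$-completion.*

*Proof.* The target is a limit of $\mathbb F_p$-modules, so it is $p$-complete. Let $\Theta(C)$ denote the fibre of $C\to C^\wedge_\epsilon$, an exact functor of the $A$-module $C$. It remains to show that $\Theta(M/p)=0$. We use two properties of $\Theta$.

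First, $\Theta$ vanishes on $\mathbb F_p$-modules, because for these the augmented cosimplicial object is split.

Second, $\Theta$ lowers connectivity by at most one. To see this, let $\mathcal J$ be the fibre of $\epsilon$. It is connective because $\pi_0\epsilon$ is surjective. The fibre of $C\to\operatorname{Tot}_s$ is $\mathcal J^{\otimes_A(s+1)}\otimes_AC$, by the standard identification of the Tot tower with the Adams tower [MNN, Proposition 2.14]. So $\Theta(C)$ is a sequential limit of modules at least as connective as $C$.

Each homotopy group of $M/p$ is an extension of two $R(G)$-modules killed by $J$. Each Postnikov truncation $\tau_{\le m}(M/p)$ is therefore a finite extension of $\mathbb F_p$-modules, and $\Theta$ vanishes on it. Hence
$$\Theta(M/p)\simeq\Theta\big(\tau_{>m}(M/p)\big)$$
is $m$-connective for every $m$, and so is zero. $\square$

**Remark.** Proposition 3, the descent equivalence and equation (4) are statements before completion, and each is preserved by filtered colimits. The theorem therefore also holds when $W$ is a cofiltered system of $G$-schemes with flat transition maps. This includes the case that motivates [C10], in which $G$ is the absolute Galois group of a field $F\supset k$ and $W=\operatorname{Spec}\overline F$.
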